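\documentclass{article}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Sg}{S_{(g)}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\ovl}{\overline}

\title{Maximal Orders of Arbitrary Slope in the Sklyanin Algebra}
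\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a 3-dimensional Sklyanin algebra that is not finite over its centre, and let $g\in S_3$ be its central element. Rogalski, Sierra and Stafford, and then Hipwood, classified the graded maximal orders in $S$ and its Veronese rings whose image modulo $g$ is nontrivial. We study maximal orders without this hypothesis.

The finitely generated ones are classified by a virtual blowup and a rational slope in $(0,1]$, and they are strongly noetherian. An arbitrary one is determined asymptotically by its $g$-divisible hull and a real slope. Every hull and every slope occurs, with an essentially arbitrary structure in low degrees. It follows that Veronese rings of noetherian maximal orders in $S$ are maximal, and that this fails in general, which settles a question of Rogalski, Sierra and Stafford. We also show that a virtual blowup is not determined by its divisor.
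\end{abstract}

\tableofcontents

\section{Introduction}

In its generic case, the classification of noncommutative projective surfaces asks for the connected graded algebras birational to a Sklyanin algebra $S$. The maximal orders inside $S$ were determined by Rogalski, Sierra and Stafford \cite{RSS} and by Hipwood \cite{Hi} under one hypothesis: the order must have nontrivial image modulo the central element of $S$. This paper describes what happens without that hypothesis.

\subsection*{First definitions and notation}

\begin{hypothesis}[Standing Assumption]
The field $\Bbbk$ is algebraically closed. The algebra $S$ is a 3-dimensional Sklyanin algebra with central element $g\in S_3$, and $B=S/gS$ is the twisted homogeneous coordinate ring $B(E,\LL,\sigma)=\bigoplus_n H^0(E,\LL_n)$. Here $E$ is a smooth elliptic curve, $\deg \LL=3$, and $\sigma$ has infinite order. In particular $\sigma$ has no finite orbits.
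\end{hypothesis}

Let $Q=Q_\gr(S)$ be the graded quotient ring of $S$, and put $D=Q_0$. For a graded subspace $X\subseteq Q$ we write $X^{(d)}=\bigoplus_{d\mid n}X_n$. We never regrade, so all degrees are those of $Q$. Put $T=S^{(3)}$. Let $\Sg$ be the homogeneous localisation of $S$ at $gS$. A bar denotes the image in $\Sg/g\Sg=\Bbbk(E)[t,t^{-1};\sigma]$.

\begin{notation}
Fix $d\geq 1$. Put $c=\mathrm{lcm}(3,d)$ and $z=g^{c/3}$. Thus $z$ has degree $c$ and is the least positive power of $g$ in $S^{(d)}$. Put $P=S$ if $3\nmid d$, and $P=T$ if $3\mid d$.
\end{notation}

An \emph{order in $S^{(d)}$} is a graded subalgebra $U\subseteq S^{(d)}$ with $Q_\gr(U)=Q^{(d)}$. It need not be finitely generated. Graded algebras $U\subseteq U'$ with the same graded quotient ring are \emph{equivalent} if $aU'b\subseteq U$ for some nonzero $a,b$ in that quotient ring. We call $U$ a \emph{maximal order} if this forces $U'=U$. We call it a \emph{maximal $S^{(d)}$-order} if this forces $U'=U$ whenever $U'\subseteq S^{(d)}$.

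A \emph{$g$-divisible order} is a connected graded subalgebra $C\subseteq \Sg$ with $Q_\gr(C)=Q_\gr(P)$ and $C\cap g\Sg=gC$. The \emph{virtual blowups} of $P$ are certain $g$-divisible maximal orders, recalled in Definition~\ref{vb}.

\begin{definition}
Write a nonzero homogeneous $x\in Q$ as $g^{v(x)}x_0$ with $x_0\in\Sg\setminus g\Sg$. Put $\delta(x)=\deg x_0=\deg x-3v(x)$, and $\delta(0)=-\infty$.
\begin{enumerate}[(1)]
\item The \emph{slope} of an order $U$ in $S^{(d)}$ is the supremum of $\delta(x)/\deg x$ over the nonzero homogeneous $x\in U$ of positive degree. It lies in $(0,1]$. It is \emph{attained} if the supremum is a maximum.
\item The \emph{hull} of $U$ is the $g$-divisible order $U[g^{\pm1}]\cap S\subseteq P$.
\item For a $g$-divisible order $C$ and a real number $0<\alpha\leq1$, put
\[C\{\alpha\}=\bigoplus_{n\geq0}\{x\in C_n\mid \delta(x)\leq\alpha n\}.\]
Explicitly, $C\{\alpha\}_n=g^rC_{n-3r}$ where $r=\lceil(1-\alpha)n/3\rceil$.
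\end{enumerate}
\end{definition}

The hypothesis $\ovl U\neq\Bbbk$ of \cite{RSS,Hi} says precisely that the slope of $U$ equals $1$ and is attained.

\subsection*{The main results}

Our first theorem classifies all finitely generated maximal $S^{(d)}$-orders. The earlier classification, \cite[Theorem~8.11]{RSS} and \cite[Theorems~1.7 and~1.9]{Hi}, is the case $\alpha=1$.

\begin{theorem}\label{main}
The following are equivalent for a maximal $S^{(d)}$-order $U$.
\begin{enumerate}[(1)]
\item $U$ is finitely generated as an algebra.
\item $U$ is left or right noetherian.
\item $U$ is strongly noetherian on both sides.
\item The slope of $U$ is attained.
\item $U=(F\cap S)\{\alpha\}^{(d)}$ for a virtual blowup $F$ of $P$ and a rational number $0<\alpha\leq 1$.
\end{enumerate}
The pair $(F,\alpha)$ in (5) is determined by $U$, and $F\{\alpha\}^{(d)}$ is the unique maximal order containing and equivalent to $U$. Every such pair $(F,\alpha)$ gives a maximal $S^{(d)}$-order.
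\end{theorem}

For irrational $\alpha$ the ring in (5) is still a maximal $S^{(d)}$-order, and it is not noetherian. One might guess that allowing real $\alpha$ completes the classification. The next result shows that every maximal order is asymptotically of the form $C\{\alpha\}^{(d)}$.

\begin{theorem}\label{sandwich}
Let $U$ be any maximal $S^{(d)}$-order, with hull $C$ and slope $\alpha$. Then $z\in U$. For each $0<\beta<\alpha$ we have
\[C\{\beta\}_n\subseteq U_n\subseteq C\{\alpha\}_n\quad\text{for all large $n$ divisible by $d$.}\]
\end{theorem}

The guess is nevertheless false. Theorem~\ref{sandwich} is sharp: the hull and slope are arbitrary, and so is the structure in low degrees.

\begin{theorem}\label{wild}
Let $C\subseteq P$ be any $g$-divisible order, let $0<\alpha\leq1$ be real, and let $N\geq1$. Let $W\subseteq C^{(d)}$ be a graded subalgebra containing $z$, such that $\delta(x)<\alpha n$ for all $x\in W_n$ with $1\leq n\leq N$. Then there is a maximal order $U$ in $S^{(d)}$, not finitely generated, with hull $C$, slope $\alpha$ and $U_{\leq N}=W_{\leq N}$.
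\end{theorem}

Take $C=P$ and $\alpha=1$. Then \emph{every} graded subalgebra $W\subseteq S^{(d)}$ with $z\in W$ and $\ovl W=\Bbbk$ agrees with a maximal order up to any prescribed degree.

In \cite[Question~9.4]{RSS} it is asked whether Veronese rings of maximal orders are again maximal. Hipwood proved this when $\ovl U\neq\Bbbk$ \cite[Corollary~5.9]{Hi}. We answer the question in general. Its original setting is the case $3\mid d$.

\begin{theorem}\label{veronese}
Let $n\geq2$.
\begin{enumerate}[(1)]
\item If $U$ is a finitely generated maximal $S^{(d)}$-order, then $U^{(nd)}$ is a maximal $S^{(nd)}$-order. If moreover $U$ is a maximal order, then so is $U^{(nd)}$.
\item Suppose that $3\mid d$ or $3\nmid n$. Then there is a maximal order $U$ in $S^{(d)}$ such that $U^{(nd)}$ is not a maximal $S^{(nd)}$-order.
\end{enumerate}
\end{theorem}

Finally, it is left open in \cite[Section~1]{Hi} whether a virtual blowup is determined by its divisor. It is not, so the algebra $F$ in Theorem~\ref{main} cannot be replaced by a divisor. For $p\in E$ write $p_j=\sigma^{-j}(p)$.

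\begin{theorem}[Theorem~\ref{param}]\label{paramintro}
The virtual blowups of $S$ at a given virtually effective divisor of degree one are parametrised by an explicit affine space. For the divisor $p-p_{3h}+p_{3h+1}$, where $h\geq0$, this space has dimension $h$.
\end{theorem}

\subsection*{History and motivation}

The problem belongs to Artin's programme for noncommutative surfaces \cite{Ar}. Rogalski classified the maximal orders in $S$ generated in degree 1 or 3. In the first part of \cite[Question~1.3]{Ro} he asked for all finitely generated maximal orders $A\subseteq S$ with $Q_\gr(A)=Q^{(d)}$ for some $d$. Theorem~\ref{main} answers this: they are the rings $F\{\alpha\}^{(d)}$ with $F\subseteq S$ and $\alpha$ rational.

The closest earlier work is \cite{RSS,Hi}, and we rely on its classification of $g$-divisible orders. Noetherian orders with $\ovl U=\Bbbk$ are studied in \cite[Section~9]{RSS} by passing to an unspecified Veronese ring and regrading it. That method describes the Veronese ring rather than $U$. Subalgebras of the shape $T\{\alpha\}$ occur among the examples of \cite[Section~10]{RSS}, and we claim no novelty for that construction. The idea of using a smallest ideal to adjoin $g$ to an order comes from \cite[Section~8]{RSS}, as does the use of bimodules in Lemma~\ref{bimodule}.

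We do not treat orders in $Q$ that are not contained in $S$; for overrings of $S$ see \cite{RSSmin}. We also do not parametrise the virtual blowups at divisors of higher degree.

\section{Slopes and $g$-divisible orders}

The function $\delta$ satisfies $\delta(g)=0$ and $\delta(xy)=\delta(x)+\delta(y)$. If $\deg x=\deg y$ then $\delta(x+y)\leq\max(\delta(x),\delta(y))$. Hence $C\{\alpha\}$ is a subalgebra of $C$. An order of slope $\alpha$ and hull $C$ lies in $C\{\alpha\}^{(d)}$. The slope of an order can be computed on any homogeneous generating set, so the slope of a finitely generated order is attained.

Suppose that $U\subseteq U'$ are equivalent and $U$ is connected graded. Taking top components and clearing denominators, we may choose the elements $a,b$ with $aU'b\subseteq U$ to be homogeneous and in $U$. The domain $U'$ is then bounded below with finite dimensional components. So it too is connected graded.

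We begin with the results that we take from the literature.

\begin{prop}\label{minideal}
Let $A$ be a subalgebra of $S[g^{-1}]_0$ with quotient division ring $D$. Then $A$ is noetherian, and it has a nonzero ideal $K=K^2$ contained in every nonzero ideal.
\end{prop}
\begin{proof}
The algebra $A$ is noetherian by \cite[Theorem~1.1(2)]{RSSnoeth}. It has the descending chain condition on ideals by \cite[Corollary~1.9(1)]{RSS}. Let $K$ be a minimal nonzero ideal. For any nonzero ideal $I$ we have $0\neq IK\subseteq K$, so $K=IK\subseteq I$. Taking $I=K$ gives $K=K^2$.
\end{proof}

\begin{definition}[{\cite[Definitions~4.9 and~4.16]{Hi}, \cite[Sections~6--7]{RSS}}]\label{vb}
Put $(\NN,\rho)=(\LL,\sigma)$ if $P=S$, and $(\NN,\rho)=(\LL_3,\sigma^3)$ if $P=T$. A divisor $\bfx$ is \emph{virtually effective} if $\sum_{i=0}^{n-1}\rho^{-i}(\bfx)$ is effective for $n\gg0$. A \emph{virtual blowup of $P$} at such a divisor, where $\deg\bfx<\deg\NN$, is a $g$-divisible maximal order $F$ such that:
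\begin{enumerate}[(1)]
\item $F\cap S$ is a maximal $P$-order, and it contains an ideal $I$ of $F$ with $\GK(F/I)\leq1$;
\item $\ovl F$ equals $B(E,\NN(-\bfx),\rho)$ in high degrees.
\end{enumerate}
\end{definition}

\begin{theorem}\label{quoted}
\begin{enumerate}[(1)]
\item \cite[Theorem~4.18(2)]{Hi}, \cite[Theorem~7.4(2)]{RSS}. Every $g$-divisible order $C\subseteq P$ is contained in and equivalent to $F\cap S$, for some virtual blowup $F$ of $P$.
\item \cite[Corollaries~1.8 and~4.7]{Hi}, \cite[Proposition~1.1 and Corollary~1.4]{RSS}. A virtual blowup $F$ is the unique maximal order containing and equivalent to $F\cap S$. Both rings are strongly noetherian.
\item \cite[Proposition~4.25]{Hi}. If $F$ is a virtual blowup of $S$, then $F^{(3)}$ is a virtual blowup of $T$.\qed
\end{enumerate}
\end{theorem}

For the rest of this section, $C$ is a $g$-divisible order and $0<\alpha\leq1$ is real.

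\begin{lemma}\label{basic}
The ring $U=C\{\alpha\}^{(d)}$ contains $z$. It satisfies $Q_\gr(U)=Q^{(d)}$ and $U[g^{\pm1}]\cap\Sg=C$. If $C\subseteq P$, then $U$ has slope $\alpha$, and the slope is attained exactly when $\alpha$ is rational.
\end{lemma}
\begin{proof}
For homogeneous $x\in C$ there are arbitrarily large $j$ with $d\mid\deg(g^jx)$, by the choice of $P$. For such large $j$ we have $g^jx\in U$. This gives the statements about $Q_\gr(U)$ and $C$.

Since $C\neq\Bbbk[g]$, there is a homogeneous $x\in C$ with $\delta(x)=\deg x>0$. Replacing $x$ by a power, assume $d\mid \deg x$. On the elements $x^iz^j$, the ratio $\delta/\deg$ takes every rational value in $(0,1]$. The last statement follows.
\end{proof}

\begin{lemma}\label{over}
\begin{enumerate}[(1)]
\item If $C\subseteq G$ are equivalent $g$-divisible orders, then $C\{\alpha\}^{(d)}\subseteq G\{\alpha\}^{(d)}$ are equivalent.
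\item If $C\{\alpha\}^{(d)}\subseteq U'$ are equivalent, then $U'\subseteq G\{\alpha\}^{(d)}$ for a $g$-divisible order $G$ containing and equivalent to $C$. If $U'\subseteq S$, we may take $G\subseteq P$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1). Let $aGb\subseteq C$ with $a,b\in C$ nonzero and homogeneous. After multiplying by powers of $g$ we have $a,b\in C\{\alpha\}^{(d)}$. Then $aG\{\alpha\}^{(d)}b\subseteq C\cap G\{\alpha\}^{(d)}=C\{\alpha\}^{(d)}$.

(2). Let $aU'b\subseteq C\{\alpha\}^{(d)}$ with $a,b\in C\{\alpha\}^{(d)}$ nonzero and homogeneous. For nonzero homogeneous $y\in U'$ we have $\delta(ay^nb)\leq\alpha\deg(ay^nb)$ for all $n$. Hence $\delta(y)\leq\alpha\deg y\leq\deg y$, and in particular $y\in\Sg$.

Put $G=U'[g^{\pm1}]\cap\Sg$. Then $G\supseteq C$ by Lemma~\ref{basic}, and $aGb\subseteq C[g^{-1}]\cap\Sg=C$. So $G$ is a $g$-divisible order equivalent to $C$, and $U'\subseteq G\{\alpha\}^{(d)}$. If $U'\subseteq S$, then $G\subseteq P[g^{-1}]\cap\Sg=P$.
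\end{proof}

\begin{prop}\label{maxcrit}
The ring $C\{\alpha\}^{(d)}$ is a maximal order if and only if $C$ is. If $C\subseteq P$, then $C\{\alpha\}^{(d)}$ is a maximal $S^{(d)}$-order if and only if $C$ is a maximal $P$-order.
\end{prop}
\begin{proof}
The ``if'' statements follow from Lemma~\ref{over}(2). Conversely, let $C\subseteq C'$ be equivalent. Lemma~\ref{over}(2), with $\alpha=1$ and $d$ replaced by $1$ or $3$, places $C'$ in a $g$-divisible order $G$ equivalent to $C$. Here $G\subseteq P$ if $C'\subseteq P$. By Lemma~\ref{over}(1) and maximality, $C\{\alpha\}^{(d)}=G\{\alpha\}^{(d)}$. Thus $C=G$ by Lemma~\ref{basic}.
\end{proof}

\section{The main classification}

We compare an order with the rings $C\{\beta\}^{(d)}$ in two steps. The first is to adjoin $z$. When $\ovl W\neq\Bbbk$ this is done in \cite[Proposition~8.10]{RSS} and \cite[Proposition~5.6]{Hi}. The following argument needs no hypothesis on $\ovl W$.

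\begin{prop}\label{adjoin}
Every order $W$ in $S^{(d)}$ is equivalent to $W[z]$.
\end{prop}
\begin{proof}
Put $A=\sum_{n\geq0}W_{cn}z^{-n}$, a subalgebra of $S[g^{-1}]_0$. Every element of $D$ has the form $xy^{-1}=(xy^{c-1})y^{-c}$ with $x,y\in W$ of the same degree. So $A$ has quotient division ring $D$. Let $K$ be the ideal of Proposition~\ref{minideal}.

The set $I=\{w\in W^{(c)}\mid wz\in W\}$ is a graded ideal of $W^{(c)}$. It is nonzero: since $z\in Q_\gr(W)$, there is a nonzero homogeneous $x\in W$ with $xz\in W$, and then $x^c\in I$. Therefore $\sum_nI_{cn}z^{-n}$ is a nonzero ideal of $A$, and it contains $K$.

Write $K=\sum_{j=1}^rk_jA$ with $k_1\neq0$. As $K=K^2=\sum_jk_jK$, we have $k_i=\sum_jk_jb_{ji}$ for some $b_{ji}\in K$. Choose $N$ such that every $b_{ji}$ lies in $\sum_{n=0}^NI_{cn}z^{-n}$. Then
\[b_{ji}z^{N+1}\in\sum_{n=0}^N(I_{cn}z)z^{N-n}\subseteq\sum_{n=0}^Nz^nW.\]
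It follows that the right $W$-module
\[M=\sum_{j=1}^r\sum_{n=0}^Nk_jz^nW\subseteq Q^{(d)}\]
contains each $k_iz^{N+1}$. Hence $Mz\subseteq M$. As $M$ is finitely generated, there is a nonzero $a\in W$ with $aM\subseteq W$. So $ak_1W[z]\subseteq aM\subseteq W$.
\end{proof}

The second step shows that a single element of $W$ forces $W$ to be large.

\begin{lemma}\label{bimodule}
Let $0\neq x\in B_m$ with $m\geq1$. Then $B$ is a noetherian $\Bbbk[x]$-bimodule.
\end{lemma}
\begin{proof}
Let $Z$ be the divisor of zeros of the section $x$ of $\LL_m$. Then
\[xB_n=H^0(E,\LL_{m+n}(-Z))\quad\text{and}\quad B_nx=H^0(E,\LL_{m+n}(-\sigma^{-n}(Z))).\]
For $n\gg0$ the divisors $Z$ and $\sigma^{-n}(Z)$ are disjoint. By Riemann--Roch the two spaces have dimension $3n$, and their intersection has dimension $3n-3m$. So their sum is $B_{m+n}$.

Let the polynomial ring $\Bbbk[X,Y]$ act on $B$ by left and right multiplication by $x$. By the graded Nakayama lemma $B$ is a finitely generated module, and hence noetherian.
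\end{proof}

\begin{prop}\label{fill}
Let $W$ be an order in $S^{(d)}$ that contains $z$, and let $C$ be its hull. Let $x\in W$ be homogeneous with $\delta(x)>0$, and put $\beta=\delta(x)/\deg x$. Then $z^NC\{\beta\}^{(d)}\subseteq W$ for some $N$.
\end{prop}
\begin{proof}
The element $x_0=g^{-v(x)}x$ lies in $C$, has degree $\delta(x)$, and satisfies $\ovl{x_0}\neq0$. By Lemma~\ref{bimodule} there are homogeneous $u_1,\dots,u_r\in C$ whose images generate $\ovl C$ as a $\Bbbk[\ovl{x_0}]$-bimodule. Since $\ovl C=C/gC$, the elements $g^lx_0^iu_sx_0^j$ with $l,i,j\geq0$ span $C$.

Consider those elements $g^lu_s$, with $l\in\Z$, whose degree lies in $d\N$. They belong to $W[g^{\pm1}]^{(d)}=W[z^{-1}]$. Each is a nonnegative power of $z$ times one of the finitely many such elements of degree less than $c$. So there is a single $N$ with $z^Ng^lu_s\in W$ for all of them.

Now let $0\neq y\in C\{\beta\}_n$ with $d\mid n$. Expand $g^{-v(y)}y\in C_{\delta(y)}$ in the spanning set above. This writes $y$ as a linear combination of elements $x^i(g^lu_s)x^j$ of degree $n$, where $l\in\Z$ and
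\[(i+j)\delta(x)\leq\delta(y)\leq\beta n.\]
Thus $(i+j)\deg x\leq n$, so the degree of $g^lu_s$ lies in $d\N$. Hence $z^Ny\in W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sandwich}]
Proposition~\ref{adjoin} and maximality give $z\in U$. The upper bound holds by definition.

Choose a homogeneous $x\in U$ with $\gamma=\delta(x)/\deg x>\beta$. By Proposition~\ref{fill} we have $z^NC\{\gamma\}^{(d)}\subseteq U$ for some $N$. For large $n$ we have $\beta n\leq\gamma(n-Nc)$, and therefore $C\{\beta\}_n\subseteq z^NC\{\gamma\}$.
\end{proof}

\begin{cor}\label{equiv}
Let $W$ be any order in $S^{(d)}$ whose slope $\alpha$ is attained. Then $W$ is contained in and equivalent to $(F\cap S)\{\alpha\}^{(d)}$ for some virtual blowup $F$ of $P$.
\end{cor}
\begin{proof}
Let $C$ be the hull of $W$. It is also the hull of $W[z]$. Choose $F$ as in Theorem~\ref{quoted}(1). The three inclusions
\[W\subseteq W[z]\subseteq C\{\alpha\}^{(d)}\subseteq (F\cap S)\{\alpha\}^{(d)}\]
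are equivalences, by Proposition~\ref{adjoin}, Proposition~\ref{fill} and Lemma~\ref{over}(1) respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The implications (3)$\Rightarrow$(2)$\Rightarrow$(1) are standard, and we noted (1)$\Rightarrow$(4) in Section~2. An attained slope is rational, so Corollary~\ref{equiv} gives (4)$\Rightarrow$(5).

Assume (5) and put $V=F\cap S$. Choose a positive multiple $n$ of $d$ such that $\alpha n$ and $(1-\alpha)n$ are multiples of $3$. Then
\[U^{(n)}=\bigoplus_{j\geq0}g^{(1-\alpha)nj/3}V_{\alpha nj}\cong V^{(\alpha n)}.\]
The ring $V^{(\alpha n)}$ is a bimodule direct summand of $V$. So it is strongly noetherian by Theorem~\ref{quoted}(2).

Now $U$ is the direct sum of the $U^{(n)}$-bimodules $\bigoplus_jU_{i+nj}$, for $0\leq i<n$. If $u$ is a nonzero homogeneous element of one of these, then multiplication by $u^{n-1}$ embeds that summand in $U^{(n)}$, as a left module or as a right module. Thus $U$ is a finite $U^{(n)}$-module on both sides, which proves (3).

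By Lemma~\ref{basic}, $\alpha$ is the slope of $U$ and $V$ is its hull. The ring $V$ determines $F$ by Theorem~\ref{quoted}(2). By Proposition~\ref{maxcrit}, every pair $(F,\alpha)$ gives a maximal $S^{(d)}$-order $V\{\alpha\}^{(d)}$ and a maximal order $F\{\alpha\}^{(d)}$. These are equivalent by Lemma~\ref{over}(1).

Finally, let $U'$ be any maximal order containing and equivalent to $U$. Lemma~\ref{over} gives $U'=G\{\alpha\}^{(d)}$ for a $g$-divisible order $G$ containing and equivalent to $V$. By Proposition~\ref{maxcrit}, $G$ is a maximal order. So $G=F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{veronese}(1)]
By Theorem~\ref{main} we have $U^{(nd)}=(F\cap S)\{\alpha\}^{(nd)}$. If $U$ is a maximal order, then also $U^{(nd)}=F\{\alpha\}^{(nd)}$. When $3\nmid d$ and $3\mid n$, replace $F$ by $F^{(3)}$, using Theorem~\ref{quoted}(3). Now apply Proposition~\ref{maxcrit} with $nd$ in place of $d$.
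\end{proof}

\section{Maximal orders that are not noetherian}

Fix a $g$-divisible order $C\subseteq P$. We construct maximal orders by adjoining a sequence of generic elements of rapidly growing degree. These elements will prevent anything further from being adjoined within the equivalence class.

\subsection*{Generic elements}

Let $\pi:Q\to\DD=Q/(g-1)Q$ be the quotient map. Then $\DD=\DD^0\oplus\DD^1\oplus\DD^2$ is graded by $\Z/3\Z$, and $\pi$ maps $Q_n$ bijectively onto $\DD^{n\bmod 3}$. Let $\DD_{\leq j}$ be the span of the $\pi(x)$ with $x$ homogeneous and $\delta(x)\leq j$. This is a separated and exhaustive filtration. Its associated graded ring is $\Sg/g\Sg=\Bbbk(E)[t,t^{-1};\sigma]$.

We use the classical Casoratian criterion. If $\rho$ is an automorphism of a field with fixed field $\Bbbk$, and $f_1,\dots,f_q$ are linearly independent over $\Bbbk$, then the matrix $(\rho^l(f_i))_{0\leq l<q,\,1\leq i\leq q}$ is invertible. This applies to every nonzero power of $\sigma$ acting on $\Bbbk(E)$.

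\begin{lemma}\label{generic}
Let $Y\subseteq\DD$ be a nonzero finite dimensional subspace. There is an integer $\kappa$ with the following property. For every large $m$ with $P_m\neq0$, there is $x\in C_m\setminus gC$ such that the linear map
\[Y\otimes_\Bbbk Y\longrightarrow\DD/\DD_{\leq m-\kappa},\qquad u\otimes w\longmapsto u\pi(x)w\]
is injective.
\end{lemma}
\begin{proof}
First, $Q_\gr(\ovl C)=Q_\gr(\ovl P)$ by \cite[Lemma~2.10]{RSS} and \cite[Remark~2.3]{Hi}. So the domain $\ovl C$ has components of arbitrarily large dimension, and $\ovl C_j\neq0$ for all large $j$ with $P_j\neq0$. Hence $\dim\ovl C_j\to\infty$ along such $j$.

Choose a basis $y_1,\dots,y_q$ of $Y$ whose leading forms $f_it^{e_i}$ are linearly independent. Put $e=\max|e_i|$ and $\kappa=3q+2e$. Let $0\neq\theta=\sum\lambda_{ih}\,y_i\otimes y_h$. Write $\theta\cdot x=\sum\lambda_{ih}y_i\pi(x)y_h$, and put $r=\max\{e_i+e_h\mid\lambda_{ih}\neq0\}$. If $x\in C_j$ and $\ovl x=\xi t^j$, then $\theta\cdot x\in\DD_{\leq j+r}$. Its class modulo $\DD_{\leq j+r-1}$ is
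\begin{equation}\label{operator}
\Big(\sum_{a=-e}^e\phi_{a,j}\,\xi^{\sigma^a}\Big)t^{j+r},\qquad\text{where}\quad\phi_{a,j}=\sum_{e_i=a,\ e_h=r-a}\lambda_{ih}f_if_h^{\sigma^{a+j}}.
\end{equation}

Fix $a$ for which some $\lambda_{ih}$ in the last sum is nonzero. Then $\phi_{a,j}=\sum_h\psi_hf_h^{\sigma^{a+j}}$, where the $\psi_h=\sum_{e_i=a}\lambda_{ih}f_i$ are independent of $j$ and not all zero. The $f_h$ in this sum are linearly independent, and there are at most $q$ of them. The Casoratian criterion for $\sigma^{-3}$ shows that $\phi_{a,j}\neq0$ for some $j\in\{m,m-3,\dots,m-3(q-1)\}$.

For this $j$, the Casoratian criterion for $\sigma$ shows that the operator on $\xi$ in \eqref{operator} has kernel of dimension at most $2e$. Also $j+r>m-\kappa$, and $\pi(C_j)\subseteq\pi(C_m)$. Therefore the linear map
\[C_m\longrightarrow\DD/\DD_{\leq m-\kappa},\qquad x\longmapsto\theta\cdot x\]
has rank at least $\dim\ovl C_j-2e$. For large $m$ this rank is at least $q^2$, for every $\theta\neq0$ at once.

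Consequently the closed set
\[\{([\theta],x)\in\mathbb{P}(Y\otimes Y)\times C_m\mid\theta\cdot x\in\DD_{\leq m-\kappa}\}\]
has dimension at most $(q^2-1)+(\dim C_m-q^2)$. Its projection is a proper closed subset of $C_m$. Choose $x$ outside this subset and outside the proper subspace $gC_{m-3}$.
\end{proof}

\subsection*{The construction}

To prove Theorems~\ref{wild} and~\ref{veronese}(2) together, we work with periodic $\Z$-algebras. For Theorem~\ref{wild} alone one may take $n=1$ below, and a system is then just a graded algebra.

\begin{definition}
Fix $n\geq1$. A \emph{system} is a family of subspaces $X_{ij}\subseteq C_{j-i}$, for $i,j\in d\Z$, such that
\[X_{ii}=\Bbbk,\qquad X_{ij}X_{jl}\subseteq X_{il},\qquad z\in X_{i,i+c},\qquad X_{i+nd,j+nd}=X_{ij}.\]
Its \emph{core} is the graded subalgebra $U\subseteq C^{(d)}$ with $U_r=\bigcap_iX_{i,i+r}$ for $r\in d\Z$.
\end{definition}

The core contains $z$. Multiplying by powers of $z$ also shows that
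\begin{equation}\label{monotone}
\pi(X_{ij})\subseteq\pi(X_{i-hc,\,j+h'c})\quad\text{for all }h,h'\geq0.
\end{equation}

\begin{prop}\label{construct}
Let $0<\beta_0<\alpha\leq1$ and $N\geq1$. Let $X^0$ be a system with $X^0_{ij}\subseteq C\{\beta_0\}_{j-i}$ for all $i,j$, with equality when $j-i>N$. Then there is a system $X\supseteq X^0$ such that:
\begin{enumerate}[(1)]
\item $X_{ij}=X^0_{ij}$ whenever $j-i\leq N$;
\item the core $U$ of $X$ is a maximal order in $S^{(d)}$ with hull $C$ and slope $\alpha$, and the slope is not attained.
\end{enumerate}
\end{prop}
\begin{proof}
Put $\Gamma=C[g^{-1}]^{(d)}$. The core $U$ of any system containing $X^0$ contains $C\{\beta_0\}^{(d)}_{>N}$. So $U$ is an order in $S^{(d)}$ with hull $C$, and $U[z^{-1}]=\Gamma$.

\smallskip
\emph{Step 1: a space containing all equivalent overrings.} Let $K$ be the ideal of $A=\Gamma_0$ given by Proposition~\ref{minideal}. Fix $0\neq k\in K$ and put $H=k^{-1}\Gamma k^{-1}$. This is a graded subspace of $Q^{(d)}$ of countable dimension, stable under $z^{\pm1}$. We claim that $U'\subseteq H$ whenever $U$ is a core as above and $U\subseteq U'$ are equivalent.

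Indeed, let $aU'b\subseteq U$ with $a,b\in U$ nonzero and homogeneous. Replace $a,b$ by their $c$-th powers and divide by powers of $z$. This gives nonzero $a',b'\in A$ with $a'U'[z^{-1}]b'\subseteq\Gamma$. Since $A\subseteq U'[z^{-1}]$, we get $(Aa'A)U'(Ab'A)\subseteq\Gamma$. Both ideals contain $k$, which proves the claim.

Write $H$ as the union of a chain $H_1\subseteq H_2\subseteq\cdots$ of finite dimensional graded subspaces, with $H_s$ concentrated in degrees $-s,\dots,s$.

\smallskip
\emph{Step 2: adjoining generic elements.} We construct systems $X^s$ with $X^s_{ij}\subseteq C\{\beta_s\}$, where $\beta_s<\alpha$. Suppose that $X^{s-1}$ is given. Choose real numbers
\[\max(\beta_{s-1},\alpha-1/s)<\gamma_s<\beta_s<\alpha.\]
Let $\kappa$ be given by Lemma~\ref{generic} for the space $Y_s=\pi(H_s)+\pi(C_{\leq2s+c})$.

Take a large integer $m_s\equiv sd\pmod{nd}$. Let $m'$ be the integer with $m'\equiv m_s\pmod 3$ and $\gamma_sm_s\leq m'<\gamma_sm_s+3$. Put $m_0=N$. For $m_s$ large enough we have
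\begin{equation}\label{choices}
m_s>m_{s-1}+2s+c,\qquad m'\leq\beta_sm_s,\qquad\beta_{s-1}(m_s+2s+c)\leq m'-\kappa,
\end{equation}
and Lemma~\ref{generic} supplies an element $x'\in C_{m'}\setminus gC$. Put $x_s=g^{(m_s-m')/3}x'$. Thus $x_s\in C\{\beta_s\}_{m_s}$ and $\delta(x_s)=m'$.

Let $X^s$ be the smallest system that contains $X^{s-1}$ and has $x_s\in X^s_{i,i+m_s}$ for every $i$. Then $X^s_{ij}\subseteq C\{\beta_s\}$, and
\begin{equation}\label{expand}
X^s_{ij}=X^{s-1}_{ij}+\sum_lX^{s-1}_{il}\,x_s\,X^{s-1}_{l+m_s,j}\qquad\text{when }j-i<2m_s.
\end{equation}

Put $X=\bigcup_sX^s$, and let $U$ be its core. We have $X_{ij}=X^s_{ij}$ whenever $j-i<m_{s+1}$, which gives (1). Every element of $U$ lies in some $C\{\beta_s\}$. On the other hand $x_s\in U$ and $\delta(x_s)/\deg x_s\geq\gamma_s$. So the slope of $U$ is $\alpha$, and it is not attained.

\smallskip
\emph{Step 3: if $a,b\in H\setminus U$ are homogeneous, then $zax_sb\notin U$ for some $s$.} Let $r=\deg a$ and $r'=\deg b$. Choose $i$ and $i_1$ with $a\notin X_{i,i+r}$ and $b\notin X_{i_1,i_1+r'}$. Since $m_s\equiv sd\pmod{nd}$, we can choose $s$ such that $a,b\in H_s$ and
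\[i':=i+r+c+m_s\equiv i_1\pmod{nd}.\]
Put $j=i'+r'$. Then $b\notin X_{i'j}$, and $j-i=\deg(zax_sb)\leq m_s+2s+c$. By \eqref{choices}, $j-i$ is less than both $2m_s$ and $m_{s+1}$.

Suppose that $zax_sb\in U$. Then $zax_sb\in X_{ij}=X^s_{ij}$, and \eqref{expand} applies. By \eqref{choices} we have $\pi(X^{s-1}_{ij})\subseteq\DD_{\leq\delta(x_s)-\kappa}$. In each nonzero term of the sum in \eqref{expand}, the two outer factors have degree at most $2s+c$, so $\pi$ maps them into $Y_s$. The injectivity in Lemma~\ref{generic} therefore gives
\[\pi(a)\otimes\pi(b)\in\sum_l\pi(X_{il})\otimes\pi(X_{l+m_s,j}).\]

Project the first factor onto $\DD^{r\bmod3}$. This leaves only the terms with $l\equiv i+r\pmod 3$. As $l$, $i$ and $r$ are multiples of $d$, these terms have $l\equiv i+r\pmod c$. We now apply \eqref{monotone}. If $l\leq i+r$, then $\pi(X_{il})\subseteq\pi(X_{i,i+r})$. Otherwise $l+m_s\geq i'$, and then $\pi(X_{l+m_s,j})\subseteq\pi(X_{i'j})$. Hence
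\[\pi(a)\otimes\pi(b)\in\pi(X_{i,i+r})\otimes\DD+\DD\otimes\pi(X_{i'j}).\]
But $\pi$ is injective on each $Q_m$, so $\pi(a)\notin\pi(X_{i,i+r})$ and $\pi(b)\notin\pi(X_{i'j})$. This is a contradiction.

\smallskip
\emph{Step 4: maximality.} For nonzero homogeneous $y\in Q^{(d)}$, put
\[\omega(y)=\sup\{h\in\Z\mid z^{-h}y\in U\}\in\Z\cup\{-\infty\}.\]
Since $z\in U$, we have $z^{-h}y\in U$ if and only if $h\leq\omega(y)$. Let $a,b\in H$ be nonzero and homogeneous. For integers $h>\omega(a)$ and $h'>\omega(b)$, apply Step~3 to $z^{-h}a$ and $z^{-h'}b$. This gives $\omega(ax_sb)\leq(h-1)+(h'-1)$ for some $s$. Thus
\begin{equation}\label{additive}
\inf_s\omega(ax_sb)\leq\omega(a)+\omega(b).
\end{equation}

Let $U\subseteq U'$ be equivalent, with $aU'b\subseteq U$ for nonzero homogeneous $a,b\in U$. By Step~1 we have $U'\subseteq H$. Let $y\in U'$ be nonzero and homogeneous. All the elements $ax_syx_{s'}b$ lie in $U$. So \eqref{additive} gives $\omega(ax_sy)+\omega(b)\geq0$ for every $s$, and a second application gives
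\[\omega(a)+\omega(y)+\omega(b)\geq0.\]
Hence $\omega$ has a finite minimum $h$ on the nonzero homogeneous elements of $U'$, attained at $y$ say. Since $yx_sy\in U'$, \eqref{additive} gives $h\leq2h$. Thus $h\geq0$, which means $U'=U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{wild}]
The ratio $\delta/\deg$ takes only finitely many values on the nonzero homogeneous elements of $W$ of degrees $1,\dots,N$. So $W_{\leq N}\subseteq C\{\beta_0\}$ for some $0<\beta_0<\alpha$. Then
\[W^0=W_{\leq N}\oplus C\{\beta_0\}^{(d)}_{>N}\]
is a subalgebra containing $z$. Apply Proposition~\ref{construct} with $n=1$ and $X^0_{ij}=W^0_{j-i}$. The resulting maximal order is not finitely generated, because its slope is not attained.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{veronese}(2)]
Take $C=P$, $\alpha=1$ and $\beta_0=1/2$. Choose a homogeneous $y\in C\{\beta_0\}\setminus\Bbbk[g]$ whose degree $N$ is a multiple of $nd$. Define a system by
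\[X^0_{ij}=\begin{cases}
C\{\beta_0\}_{j-i}&\text{if }j-i>N,\\
\Bbbk[z]_N+\Bbbk y&\text{if }j-i=N\text{ and }nd\mid i,\\
\Bbbk[z]_{j-i}&\text{otherwise.}
\end{cases}\]
Let $X$ and the maximal order $U$ be given by Proposition~\ref{construct}. By periodicity, $U'=\bigoplus_{j\geq0}X_{0,ndj}$ is a subalgebra of $S^{(nd)}$, and it contains $U^{(nd)}$. We have $y\in U'$. However $y\notin X_{d,d+N}$, since $n\geq2$, and so $y\notin U$.

Our hypothesis says that $c/d$ is coprime to $n$. So for each $i\in d\Z$ there is $0\leq h<n$ with $nd\mid i+hc$. Then
\[z^nX_{0,ndj}=z^hX_{i+hc,\,i+hc+ndj}\,z^{n-h}\subseteq X_{i,\,i+ndj+nc}.\]
As $i$ is arbitrary, $z^nU'\subseteq U^{(nd)}$. Thus $U^{(nd)}\subsetneq U'$ are equivalent orders in $S^{(nd)}$.
\end{proof}

\section{Virtual blowups at a divisor of degree one}

In this section $P=S$. Fix $p\in E$ and put $[p]_n=p_0+\dots+p_{n-1}$. For a finite set $\Lambda\subseteq\N=\{0,1,\dots\}$, put
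\[\bfy_\Lambda=\sum_{j\in\Lambda}p_j\qquad\text{and}\qquad\bfx_\Lambda=p-\bfy_\Lambda+\sigma^{-1}(\bfy_\Lambda).\]
These divisors $\bfx_\Lambda$ are virtually effective. By \cite[Proposition~7.3]{RSS}, every virtually effective divisor of degree one has this form for suitable $p$ and $\Lambda$.

Let $R=S(p)$ be the algebra generated by the elements of $S_1$ that vanish at $p$. It is a noetherian $g$-divisible order, it is Auslander--Gorenstein and Cohen--Macaulay, and $\ovl R_n=H^0(E,\LL_n(-[p]_n))$ \cite[Theorem~12.2]{Ro}. Call a finitely generated graded right $R$-module $M$ \emph{admissible} if $R\subseteq M\subseteq S$ and $M\cap gS=gM$. For such $M$ put $F(M)=\End_R(M^{**})\subseteq Q$, where $*$ denotes the $R$-dual. We use three known facts.

\begin{enumerate}[(a)]
\item If $\ovl M_n=H^0(E,\LL_n(-[p]_n+\bfy))$ for $n\gg0$, then $F(M)$ is a virtual blowup at $p-\bfy+\sigma^{-1}(\bfy)$ \cite[Proposition~4.11]{Hi}.
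\item Every virtual blowup $F$ at $\bfx_\Lambda$ equals $F(M)$ for an admissible $M$. This is \cite[Theorem~4.6 and Corollary~4.7]{Hi}. These apply because $\bfx_\Lambda$ is supported on $\{p_j\mid j\geq0\}$, so that $p$ is a normalised divisor for $\ovl{F\cap S}$ in the sense of \cite[Definition~4.3]{Hi}.
\item The module $M^{**}$ is the largest finitely generated graded submodule of $Q$ containing $M$ with $\GK(M^{**}/M)\leq1$. It lies in $\Sg$, satisfies $M^{**}\cap g\Sg=gM^{**}$, and is a finitely generated left $F(M)$-module. See \cite[Lemmas~2.12, 2.13 and~4.11]{RSS} and \cite[Remark~2.3]{Hi}.
\end{enumerate}

Choose $e\in S_1$ that does not vanish at $p$. For each $j\geq0$ choose $u_j\in R_j$ such that $\ovl{u_j}$ does not vanish at $p_j$, and put $w_j=u_je$. Then $\ovl{w_j}$ vanishes at $p_0,\dots,p_{j-1}$ but not at $p_j$. Let $J=\{r\in R\mid S_1r\subseteq R\}$ and $L=R/J$. The next lemma is an analogue for $S$ of Rogalski's description of the exceptional line module in \cite[Section~9]{Ro}.

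\begin{lemma}\label{decomp}
The map $\Phi:\bigoplus_{j\geq0}L[-j-1]\to S/R$ given by $(r_j)\mapsto\sum w_jr_j$ is an isomorphism. The module $L$ is $g$-torsionfree, and $\Pi=L/gL$ is the point module of $\ovl R$ corresponding to $p_{-1}$.
\end{lemma}
\begin{proof}
The map is well defined since $w_jJ\subseteq R$. In degrees at most $3$, an element $x\in S$ lies in $R$ exactly when $\ovl x\in\ovl R$. It follows that
\[\ovl J_n\supseteq H^0(E,\LL_n(-p_{-1}-[p]_n))\]
for $n=1,2$. Multiplication of global sections is surjective for two line bundles on $E$ of degrees $3$ and at least $2$ \cite[Lemma~3.1]{Ro}. So $\ovl J_n\supseteq\ovl J_2\ovl R_{n-2}$ gives the same inclusion for all $n\geq3$. Hence $\dim\Pi_n\leq1$ for all $n$.

Evaluation at $p_0,\dots,p_{n-1}$ identifies $(B/\ovl R)_n$ with $\Bbbk^n$. For $j<n$, the sections in $\ovl{w_j}\,\ovl R_{n-j-1}$ vanish at all these points other than $p_j$, and they do not all vanish at $p_j$. So the reduction of $\Phi$ modulo $g$ is surjective in degree $n$. Its source has dimension at most $n$, so it is bijective, and the inclusions above are equalities.

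By Nakayama's lemma $\Phi$ is surjective. As $S/R$ is $g$-torsionfree, we have $\ker\Phi=g\ker\Phi$, and so $\ker\Phi=0$.
\end{proof}

Let $\QQ$ be the category of finitely generated graded right $R$-modules, modulo those of GK-dimension at most $1$. Multiplication by $g$ is an isomorphism $L[-3]\to L$ in $\QQ$.

\begin{lemma}\label{simple}
The object $L$ is simple in $\QQ$, and $\bigoplus_{a\in\Z}\Hom_\QQ(L,L[a])=\Bbbk[g^{\pm1}]$.
\end{lemma}
\begin{proof}
A nonzero graded submodule of $L$ has the form $g^iL'$ with $L'\not\subseteq gL$. The image of $L'$ in $\Pi$ is a tail of $\Pi$, so $L/L'$ is a finitely generated $\Bbbk[g]$-module. Thus $\GK(L/g^iL')\leq1$. As $\GK L=2$, it follows that $L$ is simple in $\QQ$ and has no nonzero submodule of GK-dimension at most $1$. Moreover, the $g$-torsion of $L/L'$ is finite dimensional. So $L'/gL'$ agrees with $\Pi$ in high degrees.

After multiplication by a power of $g$, a nonzero morphism from $L$ to a shift of $L$ is represented by a map $\phi:L'\to L[a]$ with $L'\not\subseteq gL$ and $\phi(L')\not\subseteq gL[a]$. Such a map induces a nonzero map from a tail of $\Pi$ to $\Pi[a]$. Under the equivalence of \cite[Theorem~1.3]{AV}, the shifts of $\Pi$ correspond to distinct points of a $\sigma$-orbit. So $a=0$, and the induced map is a scalar $\lambda$.

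The image of $\phi-\lambda$ in $\Pi$ is then finite dimensional, hence zero. If $\phi\neq\lambda$, then $\phi-\lambda=g^i\phi'$ with $i\geq1$, where $\phi':L'\to L[-3i]$ has image not contained in $gL[-3i]$. We have just seen that this is impossible.
\end{proof}

\begin{lemma}\label{determine}
If $M$ and $M'$ are admissible and $F(M)=F(M')$, then $M^{**}=M'^{**}$.
\end{lemma}
\begin{proof}
Consider the $(F(M),R)$-bimodule $Z=M^{**}/(M^{**}\cap M'^{**})$. By (c) it is $g$-torsionfree and finitely generated on the left. It is a torsion module on the right, because $R\subseteq M^{**}\cap M'^{**}$. Its right annihilator $I$ is the intersection of the annihilators of finitely many left generators, so $I\neq0$.

As $R/I$ is $g$-torsionfree, $\ovl I\neq0$. Hence $\ovl R/\ovl I$ is finite dimensional \cite[Lemma~3.2(1)]{Ro}, and so $\GK Z\leq\GK(R/I)\leq1$. By (c) we get $M^{**}\subseteq M'^{**}$. The reverse inclusion follows by symmetry.
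\end{proof}

We can now list the virtual blowups. The answer is a Schubert cell, much as in the description of right ideals of the Weyl algebra by Cannings and Holland \cite{CH}. Put
\[\Delta(\Lambda)=\{(i,j)\mid j\in\Lambda,\ i\in\N\setminus\Lambda,\ i<j,\ i\equiv j\!\!\pmod 3\}.\]

\begin{theorem}\label{param}
For $\lambda\in\Bbbk^{\Delta(\Lambda)}$ and $j\in\Lambda$, put
\[w_j(\lambda)=w_j+\sum_{i:\,(i,j)\in\Delta(\Lambda)}\lambda_{ij}\,g^{(j-i)/3}w_i,\qquad M_{\Lambda,\lambda}=R+\sum_{j\in\Lambda}w_j(\lambda)R.\]
Then $\lambda\mapsto F(M_{\Lambda,\lambda})$ is a bijection from $\Bbbk^{\Delta(\Lambda)}$ to the set of virtual blowups of $S$ at $\bfx_\Lambda$. In particular, the virtual blowup at $\bfx_\Lambda$ is unique if and only if $\Delta(\Lambda)$ is empty.
\end{theorem}
\begin{proof}
Put $\Omega=\bigoplus_j\Bbbk[g]w_j$, so that $S/R\cong\Omega\otimes_{\Bbbk[g]}L$ by Lemma~\ref{decomp}. The $w_j(\lambda)$ for $j\in\Lambda$, together with the $w_i$ for $i\notin\Lambda$, form a basis of $\Omega$. So $S/M_{\Lambda,\lambda}\cong\bigoplus_{i\notin\Lambda}L[-i-1]$ is $g$-torsionfree, and $M_{\Lambda,\lambda}$ is admissible. The proof of Lemma~\ref{decomp} shows that its image in $B_n$ is $H^0(E,\LL_n(-[p]_n+\bfy_\Lambda))$ for $n\gg0$. By (a), $F(M_{\Lambda,\lambda})$ is a virtual blowup at $\bfx_\Lambda$.

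Let $M$ be admissible. Then $M/R$ lies in a finite direct sum of the $L[-j-1]$. By Lemma~\ref{simple} this sum is semisimple in $\QQ$. Its subobjects correspond to the graded $\Bbbk[g^{\pm1}]$-submodules of the matching finite direct sum of the $\Bbbk[g^{\pm1}]w_j$. By reduction to echelon form, each such submodule has a unique basis of the form $\{w_j(\lambda')\mid j\in\Lambda'\}$.

Hence there is exactly one pair $(\Lambda',\lambda')$ for which $M/R$ and $M_{\Lambda',\lambda'}/R$ define the same subobject in $\QQ$. By (c) this condition is equivalent to $M^{**}=M_{\Lambda',\lambda'}^{**}$. By Lemma~\ref{determine} it is therefore equivalent to $F(M)=F(M_{\Lambda',\lambda'})$. This proves injectivity.

By (b), every virtual blowup $F$ at $\bfx_\Lambda$ is some $F(M_{\Lambda',\lambda'})$. The ring $\ovl F$ determines the divisor, so $\bfx_{\Lambda'}=\bfx_\Lambda$. Since $\sigma$ has no finite orbits, this forces $\Lambda'=\Lambda$.
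\end{proof}

For $\Lambda=\{3h\}$ the set $\Delta(\Lambda)$ has $h$ elements, which completes the proof of Theorem~\ref{paramintro}. For $\Lambda=\{1\}$ it is empty. So the algebra constructed in \cite[Theorem~6.1]{Hi} is the only virtual blowup at $p-p_1+p_2$.

\end{document}
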